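\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Constant $Q$ curvature in dimension at least $5$]{A short proof of the existence of constant $Q$ curvature metrics in dimension at least $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hang and Yang proved that a compact manifold of dimension at least $5$ with positive Yamabe invariant and nonnegative, nontrivial $Q$ curvature carries a conformal metric of constant $Q$ curvature. We give a short proof which is the same in all dimensions. It uses no positive mass theorem and no expansion of the Green's function of the Paneitz operator. The test metrics come from a linear eigenvalue problem for the conformal Laplacian.
\end{abstract}

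\maketitle

\section{Introduction}\label{sec1}

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n\geq 5$, always connected and without boundary. In terms of the scalar curvature $R$ and the Ricci tensor $Rc$, put
\begin{equation*}
J=\frac{R}{2(n-1)},\qquad A=\frac{Rc-Jg}{n-2},\qquad \mathring{A}=A-\frac{J}{n}g .
\end{equation*}
The $Q$ curvature and the Paneitz operator (\cite{B,P}) are
\begin{align}
Q&=-\Delta J-2|A|^{2}+\frac{n}{2}J^{2}=-\Delta J-2|\mathring{A}|^{2}+\frac{n^{2}-4}{2n}J^{2},\label{eqQ}\\
Pu&=\Delta ^{2}u+\operatorname{div}\big(4A(\nabla u,\cdot )-(n-2)J\,du\big)+\frac{n-4}{2}Qu .\label{eqP}
\end{align}
We normalize the conformal Laplacian as $L=-\Delta +\frac{n-2}{2}J$. These operators govern conformal changes of the metric:
\begin{align}
\widetilde{g}=U^{\frac{4}{n-2}}g\quad &\Longrightarrow \quad \widetilde{J}=\frac{2}{n-2}U^{-\frac{n+2}{n-2}}LU,\label{eqcovL}\\
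\widetilde{g}=\rho ^{\frac{4}{n-4}}g\quad &\Longrightarrow \quad \widetilde{P}u=\rho ^{-\frac{n+4}{n-4}}P(\rho u),\quad \widetilde{Q}=\frac{2}{n-4}\rho ^{-\frac{n+4}{n-4}}P\rho .\label{eqcovP}
\end{align}
The Yamabe invariant $Y(g)$ is positive exactly when the form
\begin{equation*}
E_{2}(u)=\int_{M}\Big(|\nabla u|^{2}+\frac{n-2}{2}Ju^{2}\Big)d\mu
\end{equation*}
is coercive on $H^{1}(M)$. Here $\mu $ is the Riemannian measure.

Gursky and Malchiodi \cite{GM} found a conformal metric of constant $Q$ curvature when $R\geq 0$, $Q\geq 0$ and $Q\not\equiv 0$. Hang and Yang \cite{HY1,HY2} replaced the condition on $R$ by a conformally invariant one. The purpose of this article is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{HY2}}]\label{thm1.1}
Suppose that $n\geq 5$, $Y(g)>0$, $Q\geq 0$ and $Q\not\equiv 0$. Then $P$ has trivial kernel and a positive Green's function, and some metric $\widetilde{g}$ conformal to $g$ satisfies $\widetilde{Q}=1$.
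\end{theorem}

Write $N=\frac{2n}{n-4}$, and $\Vert \cdot \Vert _{s}$ for the $L^{s}$ norm. The quadratic form of $P$ is
\begin{equation}
E(u)=\int_{M}\Big((\Delta u)^{2}-4A(\nabla u,\nabla u)+(n-2)J|\nabla u|^{2}+\frac{n-4}{2}Qu^{2}\Big)d\mu ,\label{eqE}
\end{equation}
and by (\ref{eqcovP}) the number
\begin{equation*}
Y_{4}(g)=\inf \left\{ E(u):u\in H^{2}(M),\ \Vert u\Vert _{N}=1\right\}
\end{equation*}
depends only on the conformal class. Let $\mathcal{M}$ be the set of functions at which this infimum is attained. We obtain $\widetilde{g}$ from the following statement, which combines \cite[Theorem 1.2]{HY2} with a recent theorem of Li \cite[Theorem 1.2]{Li}.

\begin{theorem}\label{thm1.2}
Under the assumptions of Theorem \ref{thm1.1} we have $R>0$ and $Y_{4}(g)>0$. The set $\mathcal{M}$ is nonempty, and its elements are smooth and nowhere zero. Unless $(M,g)$ is conformally diffeomorphic to the round sphere, $Y_{4}(g)<Y_{4}(S^{n})$ and $\mathcal{M}$ is compact in $C^{\infty }(M)$.
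\end{theorem}

The main difficulty is the strict inequality, or its counterpart for the dual functional used in \cite{HY2}. Two routes to it are known. The first (\cite{ER,GM,HY2}) expands the Green's function of $P$ and the energy of a fourth order bubble, and uses the positive mass theorem for $P$ (\cite{HuR,GM,HY1}). In \cite{HY2} this takes five cases: locally conformally flat, $5\leq n\leq 7$, $n=8$, $n=9$ and $n\geq 10$. The second is due to Ge, Wang and Wei \cite{GWW}, who adapt an idea of Sheng, Trudinger and Wang \cite{STW}. They compare the fourth order invariants with $Y(g)$ and then quote the inequality $Y(g)<Y(S^{n})$ of Aubin and Schoen \cite{A,S}. That deduction is very short, but it passes the difficulty on to the full solution of the Yamabe problem, and so to the positive mass theorem of Schoen and Yau.

Our argument is closest to \cite{GWW}, but needs neither $Y(g)<Y(S^{n})$ nor a Yamabe metric. Integrating (\ref{eqQ}) shows that every conformal metric $\widetilde{g}$ of unit volume satisfies
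\begin{equation}
\frac{2}{n-4}Y_{4}(g)\leq \int_{M}\widetilde{Q}\,d\widetilde{\mu }=\frac{n^{2}-4}{2n}\int_{M}\widetilde{J}^{2}d\widetilde{\mu }-2D(\widetilde{g}),\label{eqkey}
\end{equation}
where
\begin{equation*}
D(\widetilde{g})=\int |\mathring{A}_{\widetilde{g}}|_{\widetilde{g}}^{2}\,d\widetilde{\mu }.
\end{equation*}
We get the strict inequality from the term $D$. Take $\widetilde{g}=U^{\frac{4}{n-2}}g$, where $U$ is the first eigenfunction of $LU=\kappa VU$ and the weight $V$ is a truncated bubble of width $\lambda $. Since this is a second order problem, the truncation raises $\int \widetilde{J}^{2}d\widetilde{\mu }$ above its spherical value by at most $C\lambda ^{n-2}$. A convergence argument gives $D(\widetilde{g})\geq c\lambda ^{n-4}$ unless $M$ is conformally the sphere. The two exponents differ, so neither constant has to be computed.

We also shorten the proof that $R>0$. In \cite{Li} (see also \cite{H}) it goes through the Krein--Rutman theorem and a continuity argument, and as written it quotes Theorem \ref{thm1.1}. Here it takes a few lines of duality. The remaining steps are known arguments, which we credit where they occur and prove in full.

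Section \ref{sec2} lists the classical results that we quote, proves the positivity statements and gives the usual criterion for the existence of minimizers. Section \ref{sec3} contains the strict inequality and the proofs of both theorems. In Section \ref{sec4} we recover the results of \cite{HY2} on the dual functional.

\section{Some preliminaries}\label{sec2}

\subsection{Classical results}\label{sec2.1}

Apart from linear elliptic theory, the Sobolev embeddings and the Brezis--Lieb lemma \cite{BL}, we use the following facts. Below, $W$ is the Weyl tensor, $\Delta _{0}$ is the Euclidean Laplacian and $|S^{n}|$ is the volume of the unit sphere.

\begin{itemize}
\item[(F1)] \emph{Conformal normal coordinates} (\cite[Theorem 5.1]{LP}, \cite{C,G}). For each $p\in M$ there is a conformal metric whose normal coordinates at $p$ satisfy $\det (g_{ij})=1$ near $p$. For this metric $J(p)=0$ and $\Delta J(p)=-\frac{|W(p)|^{2}}{12(n-1)}$. If $W\equiv 0$, the metric can be taken flat near $p$, by the Weyl--Schouten theorem.

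\item[(F2)] \emph{The sharp Sobolev inequality} (\cite{Lb,Be}). On the round sphere $Y_{4}$ is attained by a constant, so that
\begin{equation*}
Y_{4}(S^{n})=\frac{n(n^{2}-4)(n-4)}{16}|S^{n}|^{\frac{4}{n}}.
\end{equation*}
Moreover $Y_{4}(S^{n})\Vert v\Vert _{N}^{2}\leq \Vert \Delta _{0}v\Vert _{2}^{2}$ for all $v\in H^{2}(\mathbb{R}^{n})$.

\item[(F3)] \emph{Rigidity.} A complete manifold with $Rc\geq 0$, whose large balls have asymptotically the Euclidean volume, is isometric to $\mathbb{R}^{n}$ (Bishop--Gromov). A compact, simply connected, locally conformally flat manifold is conformally diffeomorphic to $S^{n}$ (\cite{K}).
\end{itemize}

\subsection{The Green's function of the conformal Laplacian}\label{sec2.2}

In this subsection we assume only $Y(g)>0$. Then $L$ is invertible, and the solution of $LG_{p}=\delta _{p}$ is smooth and positive on $M\setminus \{p\}$. We need just its leading term. In normal coordinates at $p$, with $r=|x|$ and $a=((n-2)|S^{n-1}|)^{-1}$,
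\begin{equation}
\partial ^{k}\big(G_{p}-ar^{2-n}\big)=O(r^{3-n-k})\qquad \text{for all }k\geq 0.\label{eqG}
\end{equation}
To recall why, note that near $p$ the distribution $f=L(G_{p}-ar^{2-n})$ is a function with $\partial ^{k}f=O(r^{2-n-k})$. Hence $G_{p}-ar^{2-n}$ lies locally in $W^{2,\frac{n}{n-1}}\subset L^{\frac{n}{n-3}}$, and rescaled interior estimates on dyadic annuli give (\ref{eqG}).

By (\ref{eqcovL}), the metric $\widehat{g}_{p}=G_{p}^{\frac{4}{n-2}}g$ on $M\setminus \{p\}$ is scalar flat. The next lemma is standard; compare \cite{S,HY1}.

\begin{lemma}\label{lemrigid}
If $D(\widehat{g}_{p})=0$ for some $p$, then $(M,g)$ is conformally diffeomorphic to the round sphere.
\end{lemma}

\begin{proof}
Being scalar flat with $\mathring{A}=0$, the metric $\widehat{g}_{p}$ is Ricci flat. By (\ref{eqG}), its coefficients in the coordinates $y=a^{\frac{2}{n-2}}x/|x|^{2}$ tend to $\delta _{ij}$ as $|y|\rightarrow \infty $. So it is complete and its large balls have asymptotically the Euclidean volume. By (F3) it is isometric to $\mathbb{R}^{n}$. Thus $M$ is homeomorphic to $S^{n}$, and $W\equiv 0$ by continuity. The second part of (F3) now applies.
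\end{proof}

The first assertion below is \cite[Proposition 2.1]{HY1}, which is closely related to a calculation in \cite{HuR}. The second is a linear version of the observation in \cite[Lemma 3.1]{Li}. Put
\begin{equation*}
T=-\Delta +\frac{n-4}{2}J,\qquad \theta =\frac{n-4}{n-2}\in (0,1).
\end{equation*}

\begin{lemma}\label{lemH}
For each $p\in M$ there are a positive constant multiple $H_{p}$ of $G_{p}^{\theta }$ and a nonnegative function $\Gamma _{p}\in L^{1}(M)$ such that
\begin{equation}
\phi (p)=\int_{M}H_{p}\,P\phi \,d\mu +\int_{M}\Gamma _{p}\,\phi \,d\mu \qquad \text{for all }\phi \in C^{\infty }(M).\label{eqrep}
\end{equation}
Moreover,
\begin{equation}
\int_{M}H_{p}\,T\eta \,d\mu \geq 0\qquad \text{for all nonnegative }\eta \in C^{\infty }(M).\label{eqT}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eqG}), $G_{p}^{\theta }=a^{\theta }r^{4-n}+h$ near $p$, with $\partial ^{k}h=O(r^{5-n-k})$. Locally we have $h\in W^{4,1}$ and $r^{4-n}\in W^{3,1}$, and also $b\,\partial ^{3}r^{4-n}\in W^{1,1}$ for each smooth $b$ with $b(p)=0$. The fourth order coefficients of $P-\Delta _{0}^{2}$ vanish at $p$. It follows that the distribution $PG_{p}^{\theta }$ differs by an integrable function from
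\begin{equation*}
a^{\theta }\Delta _{0}^{2}r^{4-n}=2(n-2)(n-4)|S^{n-1}|a^{\theta }\delta _{p}.
\end{equation*}
So a positive multiple $H_{p}$ of $G_{p}^{\theta }$ satisfies $PH_{p}=\delta _{p}-\Gamma _{p}$ with $\Gamma _{p}\in L^{1}$, which is (\ref{eqrep}). The scalar flat metric $\widehat{g}_{p}=(G_{p}^{\theta })^{\frac{4}{n-4}}g$ has nonpositive $Q$ curvature by (\ref{eqQ}). Hence $\Gamma _{p}\geq 0$ by (\ref{eqcovP}).

Away from $p$ we have $LG_{p}=0$, so
\begin{equation*}
TG_{p}^{\theta }=\theta G_{p}^{\theta -1}LG_{p}+\theta (1-\theta )G_{p}^{\theta -2}|\nabla G_{p}|^{2}\geq 0.
\end{equation*}
Since $G_{p}^{\theta }\in W^{2,1}(M)$, integration by parts gives (\ref{eqT}).
\end{proof}

\subsection{Positivity of the Paneitz operator and of its Green's function}\label{sec2.3}

\begin{proposition}\label{proppos}
Suppose that $Y(g)>0$, $Q\geq 0$ and $Q\not\equiv 0$. Then

\begin{enumerate}
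\item $\ker P=0$, and the Green's function of $P$ satisfies $G_{P}(p,\cdot )\geq H_{p}>0$;

\item $J>0$;

\item $E$ is coercive on $H^{2}(M)$, and in particular $Y_{4}(g)>0$.
\end{enumerate}
\end{proposition}

Statement (1) is due to \cite{HY1} and statement (2) to \cite{Li}. The step from (2) to (3) is \cite[Proposition 2.3]{GM} (see \cite{XY} for $n\geq 6$). We use the argument given in \cite{GM} for $n=5$, which works for every $n\geq 5$.

\begin{proof}
Taking $\phi =1$ in (\ref{eqrep}) gives
\begin{equation*}
\int_{M}\Gamma _{p}\,d\mu =1-\frac{n-4}{2}\int_{M}H_{p}Q\,d\mu <1.
\end{equation*}
This yields a minimum principle for smooth functions $\phi $:
\begin{equation}
\int_{M}H_{p}\,P\phi \,d\mu \geq 0\ \text{ for every }p\quad \Longrightarrow \quad \phi \geq 0.\label{eqmin}
\end{equation}
Indeed, at a minimum point $p$ of $\phi $, (\ref{eqrep}) gives $\phi (p)\geq \phi (p)\int_{M}\Gamma _{p}\,d\mu $, so $\phi (p)\geq 0$.

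(1) If $P\phi =0$, then (\ref{eqmin}) applies to $\pm \phi $, so $\phi =0$. As $P$ is elliptic and self-adjoint, it is invertible. For smooth $f\geq 0$ we have $P^{-1}f\geq 0$ by (\ref{eqmin}), and then $(P^{-1}f)(p)\geq \int_{M}H_{p}f\,d\mu $ by (\ref{eqrep}). This says that $G_{P}(p,\cdot )\geq H_{p}$.

(2) Given a smooth $\eta \geq 0$, solve $P\phi =T\eta $. By (\ref{eqT}) and (\ref{eqmin}), $\phi \geq 0$. Integrating the equation over $M$ and dividing by $\frac{n-4}{2}$, we find
\begin{equation*}
\int_{M}J\eta \,d\mu =\int_{M}Q\phi \,d\mu \geq 0.
\end{equation*}
Hence $J\geq 0$. By (\ref{eqQ}), the function $-\Delta J+\frac{n}{2}J^{2}=Q+2|A|^{2}$ is nonnegative and not identically zero. The strong maximum principle gives $J>0$.

(3) Since $J>0$ and $Q\geq 0$,
\begin{equation*}
4|A|\leq \frac{2|A|^{2}}{J}+2J\leq -\frac{\Delta J}{J}+\frac{n+4}{2}J.
\end{equation*}
For smooth $u$, integration by parts and Bochner's formula give
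\begin{align*}
-\int_{M}\frac{\Delta J}{J}|\nabla u|^{2}d\mu &=\int_{M}\Big(2\nabla ^{2}u(\nabla \log J,\nabla u)-|\nabla \log J|^{2}|\nabla u|^{2}\Big)d\mu \\
&\leq \int_{M}|\nabla ^{2}u|^{2}d\mu \\
&=\int_{M}\Big((\Delta u)^{2}-(n-2)A(\nabla u,\nabla u)-J|\nabla u|^{2}\Big)d\mu .
\end{align*}
Together these imply
\begin{equation*}
\int_{M}A(\nabla u,\nabla u)\,d\mu \leq \int_{M}\Big(\frac{(\Delta u)^{2}}{n+2}+\frac{1}{2}J|\nabla u|^{2}\Big)d\mu .
\end{equation*}
Inserting this in (\ref{eqE}), we get
\begin{equation*}
E(u)\geq \int_{M}\Big(\frac{n-2}{n+2}(\Delta u)^{2}+(n-4)J|\nabla u|^{2}+\frac{n-4}{2}Qu^{2}\Big)d\mu .
\end{equation*}
As $Q\geq 0$ and $Q\not\equiv 0$, the right side controls $\Vert u\Vert _{H^{2}}^{2}$, by the Poincar\'{e} inequality and the $L^{2}$ estimate for $\Delta $.
\end{proof}

\subsection{A criterion for the existence of minimizers}\label{sec2.4}

The following is the usual fourth order form of Aubin's criterion; compare \cite{DHL}.

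\begin{proposition}\label{propcrit}
Suppose that $E$ is coercive and $Y_{4}(g)<Y_{4}(S^{n})$. If $\Vert u_{i}\Vert _{N}=1$ and $E(u_{i})\rightarrow Y_{4}(g)$, then a subsequence of $u_{i}$ converges in $H^{2}(M)$. In particular $\mathcal{M}$ is nonempty and compact in $H^{2}(M)$.
\end{proposition}

\begin{proof}
Along a subsequence, $u_{i}\rightarrow u$ weakly in $H^{2}$, strongly in $H^{1}$ and almost everywhere. Put $v_{i}=u_{i}-u$ and $t=\Vert u\Vert _{N}^{N}\in [0,1]$. Then $E(v_{i})\rightarrow Y_{4}(g)-E(u)$ by weak convergence, and $\Vert v_{i}\Vert _{N}^{N}\rightarrow 1-t$ by the Brezis--Lieb lemma.

Fix $\varepsilon >0$. Recall that $\Vert \partial ^{2}w\Vert _{2}=\Vert \Delta _{0}w\Vert _{2}$ on $\mathbb{R}^{n}$. So if $g_{ij}$ is close enough to $\delta _{ij}$ in a chart, (F2) gives
\begin{equation*}
Y_{4}(S^{n})\Vert w\Vert _{N}^{2}\leq (1+\varepsilon )\Vert \Delta w\Vert _{2}^{2}+C_{\varepsilon }\Vert w\Vert _{H^{1}}^{2}
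\end{equation*}
for $w$ supported in that chart. Choose finitely many smooth functions $\zeta _{k}$, each supported in such a chart, with $\sum \zeta _{k}^{2}=1$. The triangle inequality in $L^{N/2}$ and the convergence $v_{i}\rightarrow 0$ in $H^{1}$ give
\begin{align*}
Y_{4}(S^{n})\Vert v_{i}\Vert _{N}^{2}&\leq Y_{4}(S^{n})\sum_{k}\Vert \zeta _{k}v_{i}\Vert _{N}^{2}\\
&\leq (1+\varepsilon )\Vert \Delta v_{i}\Vert _{2}^{2}+o(1)=(1+\varepsilon )E(v_{i})+o(1).
\end{align*}
Letting $i\rightarrow \infty $ and then $\varepsilon \rightarrow 0$, we obtain
\begin{align*}
Y_{4}(g)=E(u)+\lim E(v_{i})&\geq Y_{4}(g)t^{\frac{2}{N}}+Y_{4}(S^{n})(1-t)^{\frac{2}{N}}\\
&\geq Y_{4}(g)t+Y_{4}(S^{n})(1-t).
\end{align*}
Hence $t=1$ and $E(v_{i})\rightarrow 0$. By coercivity, $v_{i}\rightarrow 0$ in $H^{2}$.
\end{proof}

\section{Existence and regularity of minimizers}\label{sec3}

We now verify the strict inequality required in Proposition \ref{propcrit}. No assumption on $Q$ is needed for this step, so we are free to change the metric within its conformal class.

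\begin{proposition}\label{propstrict}
If $n\geq 5$, $Y(g)>0$ and $(M,g)$ is not conformally diffeomorphic to the round sphere, then $Y_{4}(g)<Y_{4}(S^{n})$.
\end{proposition}

The weights of our eigenvalue problem come from a crude form of Aubin's test function estimate (\cite{A,LP}). Put
\begin{equation*}
\Lambda =\frac{n(n-2)}{4}|S^{n}|^{\frac{2}{n}}.
\end{equation*}
The letters $c$ and $C$ denote positive constants independent of $\lambda $.

\begin{lemma}\label{lemweight}
After a conformal change of $g$, there are a point $p$ and smooth functions $V_{\lambda }\geq 0$, defined for small $\lambda >0$, such that
\begin{equation}
\int_{M}V_{\lambda }^{\frac{n}{2}}d\mu =1,\qquad V_{\lambda }\leq C\lambda ^{-2},\qquad E_{2}\Big(V_{\lambda }^{\frac{n-2}{4}}\Big)\leq \Lambda +C\lambda ^{n-2},\label{eqV}
\end{equation}
and $V_{\lambda }\rightarrow 0$ in $C_{loc}^{\infty }(M\setminus \{p\})$ as $\lambda \rightarrow 0$.
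\end{lemma}

\begin{proof}
If $W\equiv 0$, take any $p$ and make $g$ flat near $p$. Otherwise take $p$ with $W(p)\neq 0$ and use the metric in (F1); the mean of $J$ over the coordinate sphere $|x|=r$ is then $\frac{\Delta J(p)}{2n}r^{2}+O(r^{3})$, with $\Delta J(p)<0$. Either way there is a normal coordinate ball $B_{\delta }$ about $p$ on which $d\mu =dx$ and the spherical means of $J$ are nonpositive. For radial functions the Gauss lemma gives $|\nabla \varphi |=|\partial _{r}\varphi |$. Hence
\begin{equation}
E_{2}(\varphi )\leq \int_{\mathbb{R}^{n}}(\partial _{r}\varphi )^{2}dx\qquad \text{for every radial }\varphi \in C_{c}^{1}(B_{\delta }).\label{eqradial}
\end{equation}

The function $\beta _{\lambda }=\big(\frac{2\lambda }{\lambda ^{2}+r^{2}}\big)^{\frac{n-2}{2}}$ is the conformal factor of a round unit sphere. It satisfies $-\Delta _{0}\beta _{\lambda }=\frac{n(n-2)}{4}\beta _{\lambda }^{\frac{n+2}{n-2}}$, and
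\begin{equation*}
\int_{\mathbb{R}^{n}}\beta _{\lambda }^{\frac{2n}{n-2}}dx=|S^{n}|,\qquad \int_{\mathbb{R}^{n}}(\partial _{r}\beta _{\lambda })^{2}dx=\frac{n(n-2)}{4}|S^{n}|.
\end{equation*}
Fix a radial $\chi \in C_{c}^{\infty }(B_{\delta })$ with $0\leq \chi \leq 1$ and $\chi =1$ near $p$. We have $\beta _{\lambda }+r|\partial _{r}\beta _{\lambda }|\leq C\lambda ^{\frac{n-2}{2}}r^{2-n}$. So replacing $\beta _{\lambda }$ by the $C^{1}$ function $\chi ^{\frac{n-2}{2}}\beta _{\lambda }$ changes the two integrals by $O(\lambda ^{n})$ and $O(\lambda ^{n-2})$ respectively. Set
\begin{equation*}
V_{\lambda }=b_{\lambda }\Big(\frac{2\lambda \chi }{\lambda ^{2}+r^{2}}\Big)^{2},
\end{equation*}
where the constant $b_{\lambda }=|S^{n}|^{-\frac{2}{n}}+O(\lambda ^{n})$ is chosen to make $\int_{M}V_{\lambda }^{n/2}d\mu =1$. The last inequality in (\ref{eqV}) follows from (\ref{eqradial}). The other properties can be read from the formula for $V_{\lambda }$.
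\end{proof}

\begin{proof}[Proof of Proposition \ref{propstrict}]
Take $g$, $p$ and $V=V_{\lambda }$ from Lemma \ref{lemweight}, and let
\begin{equation*}
\kappa =\inf \Big\{E_{2}(\varphi ):\varphi \in H^{1}(M),\ \int_{M}V\varphi ^{2}d\mu =1\Big\}.
\end{equation*}
The form $E_{2}$ is coercive and $\varphi =V^{\frac{n-2}{4}}$ is admissible, so
\begin{equation}
0<\kappa \leq \Lambda +C\lambda ^{n-2}.\label{eqkappa}
\end{equation}
By Rellich's theorem the infimum is attained, and we may take the minimizer nonnegative. It is smooth, and positive by the strong maximum principle. After scaling it we have a function $U=U_{\lambda }>0$ with
\begin{equation*}
LU=\kappa VU,\qquad \int_{M}U^{\frac{2n}{n-2}}d\mu =1.
\end{equation*}
We apply (\ref{eqkey}) to the unit volume metric $\widetilde{g}=U^{\frac{4}{n-2}}g$.

\medskip \noindent \textit{Step 1. The scalar curvature term.} By (\ref{eqcovL}), $\widetilde{J}=\frac{2\kappa }{n-2}VU^{-\frac{4}{n-2}}$. Since $\frac{n}{2}>2$, H\"{o}lder's inequality gives
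\begin{equation*}
\int_{M}\widetilde{J}^{2}d\widetilde{\mu }\leq \Big(\int_{M}\widetilde{J}^{\frac{n}{2}}d\widetilde{\mu }\Big)^{\frac{4}{n}}=\Big(\frac{2\kappa }{n-2}\Big)^{2}\Big(\int_{M}V^{\frac{n}{2}}d\mu \Big)^{\frac{4}{n}}\leq \frac{n^{2}}{4}|S^{n}|^{\frac{4}{n}}+C\lambda ^{n-2}.
\end{equation*}
With (\ref{eqkey}) and the value of $Y_{4}(S^{n})$ in (F2), this yields
\begin{equation}
Y_{4}(g)\leq Y_{4}(S^{n})+C\lambda ^{n-2}-(n-4)D(\widetilde{g}).\label{eqstep1}
\end{equation}

\noindent \textit{Step 2. The size of $U$.} Let $m=\int_{M}\kappa VU\,d\mu $. By coercivity, the Sobolev embedding and H\"{o}lder's inequality,
\begin{equation*}
c\leq E_{2}(U)=\int_{M}\kappa VU^{2}d\mu \leq m^{\frac{4}{n+2}}\Big(\int_{M}\kappa VU^{\frac{2n}{n-2}}d\mu \Big)^{\frac{n-2}{n+2}}\leq m^{\frac{4}{n+2}}\big(C\lambda ^{-2}\big)^{\frac{n-2}{n+2}}.
\end{equation*}
Therefore
\begin{equation}
m\geq c\lambda ^{\frac{n-2}{2}}.\label{eqm}
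\end{equation}

\noindent \textit{Step 3. The shape of $U$.} We claim that $F_{\lambda }=U/m$ converges to $G_{p}$ in $C_{loc}^{\infty }(M\setminus \{p\})$ as $\lambda \rightarrow 0$. The function $LF_{\lambda }=\kappa VF_{\lambda }$ is nonnegative and has integral $1$. For smooth $f$,
\begin{equation}
\int_{M}fF_{\lambda }\,d\mu =\int_{M}(L^{-1}f)\,\kappa VF_{\lambda }\,d\mu .\label{eqdual}
\end{equation}
The choice $f=1$ shows that $F_{\lambda }$ is bounded in $L^{1}(M)$. Since $\kappa V\rightarrow 0$ uniformly outside each neighborhood of $p$, the probability measures $\kappa VF_{\lambda }\,d\mu $ converge to $\delta _{p}$. So the right side of (\ref{eqdual}) tends to $(L^{-1}f)(p)$, which means that $F_{\lambda }\rightarrow G_{p}$ as distributions. On compact subsets of $M\setminus \{p\}$, the $L^{1}$ bound and interior estimates for $(L-\kappa V)F_{\lambda }=0$ bound all derivatives of $F_{\lambda }$ uniformly in $\lambda $. The claim follows.

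\medskip \noindent \textit{Step 4. Conclusion.} By Step 3, Fatou's lemma and Lemma \ref{lemrigid},
\begin{equation*}
\liminf_{\lambda \rightarrow 0}D\Big(F_{\lambda }^{\frac{4}{n-2}}g\Big)\geq D(\widehat{g}_{p})>0.
\end{equation*}
Multiplying a metric by a constant $s^{2}$ multiplies $D$ by $s^{n-4}$. So for small $\lambda $, (\ref{eqm}) gives
\begin{equation*}
D(\widetilde{g})=m^{\frac{2(n-4)}{n-2}}D\Big(F_{\lambda }^{\frac{4}{n-2}}g\Big)\geq c\lambda ^{n-4}.
\end{equation*}
Now (\ref{eqstep1}) becomes
\begin{equation*}
Y_{4}(g)\leq Y_{4}(S^{n})+C\lambda ^{n-2}-c\lambda ^{n-4},
\end{equation*}
and the right side is less than $Y_{4}(S^{n})$ when $\lambda $ is small.
\end{proof}

It remains to see that minimizers define smooth metrics. The integrability argument below goes back to van der Vorst \cite{V} (see also \cite{DHL}), and the argument for the sign is Robert's \cite{R}.

\begin{lemma}\label{lemreg}
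Under the assumptions of Theorem \ref{thm1.1}, every $u\in \mathcal{M}$ is smooth and nowhere zero. If $\mathcal{M}$ is compact in $H^{2}(M)$, it is compact in $C^{\infty }(M)$.
\end{lemma}

\begin{proof}
Write $Y_{4}=Y_{4}(g)$, which is positive by Proposition \ref{proppos}. Each $u\in \mathcal{M}$ is a weak solution of
\begin{equation}
Pu=Y_{4}|u|^{N-2}u.\label{eqEL}
\end{equation}
For $k>0$ let $Z=Y_{4}|u|^{N-2}1_{\{|u|>k\}}$. Then
\begin{equation*}
u=P^{-1}(Zu)+P^{-1}f\qquad \text{with }|f|\leq Y_{4}k^{N-1}.
\end{equation*}
Since $(N-2)\frac{n}{4}=N$, we have $\Vert Z\Vert _{n/4}\rightarrow 0$ as $k\rightarrow \infty $. Fix $s\in [N,\infty )$ and define $\tau >1$ by $\frac{1}{\tau }=\frac{1}{s}+\frac{4}{n}$. The operator $P^{-1}$ maps $L^{\tau }$ boundedly to $W^{4,\tau }\subset L^{s}$, so
\begin{equation*}
\Vert P^{-1}(Zv)\Vert _{s}\leq C_{s}\Vert Z\Vert _{n/4}\Vert v\Vert _{s}.
\end{equation*}
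For large $k$, the map $v\mapsto P^{-1}(Zv)+P^{-1}f$ is therefore a contraction with constant $\frac{1}{2}$ on both $L^{N}$ and $L^{s}$. The two fixed points coincide, so $\Vert u\Vert _{s}\leq 2\Vert P^{-1}f\Vert _{s}<\infty $. As $s$ is arbitrary, elliptic estimates for (\ref{eqEL}) give $u\in C^{4,\alpha }(M)$ for all $\alpha \in (0,1)$.

Let $v=P^{-1}|Pu|$. Since $G_{P}>0$, we have $v>0$ and $v\geq |u|$. On the other hand
\begin{equation*}
Y_{4}\Vert v\Vert _{N}^{2}\leq E(v)=Y_{4}\int_{M}|u|^{N-1}v\,d\mu \leq Y_{4}\Vert v\Vert _{N},
\end{equation*}
so $\Vert v\Vert _{N}\leq 1=\Vert u\Vert _{N}$. Thus $|u|=v>0$, and Schauder theory applied to (\ref{eqEL}) shows that $u$ is smooth.

If $\mathcal{M}$ is compact in $H^{2}$, it is compact in $L^{N}$, and for each $s$ one value of $k$ serves for all $u\in \mathcal{M}$. Then $\mathcal{M}$ is bounded in $C^{4,\alpha }$ and hence compact in $C^{4}$. In particular $|u|$ has a positive lower bound independent of $u\in \mathcal{M}$, and the Schauder estimates of every order are uniform.
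\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1.1} and \ref{thm1.2}]
Proposition \ref{proppos} shows that $\ker P=0$, $G_{P}>0$, $R>0$ and $Y_{4}(g)>0$, and that $E$ is coercive. If $(M,g)$ is conformally the round sphere, then $\mathcal{M}$ is nonempty by (F2). Otherwise $Y_{4}(g)<Y_{4}(S^{n})$ by Proposition \ref{propstrict}, so $\mathcal{M}$ is nonempty and compact in $H^{2}$ by Proposition \ref{propcrit}. Lemma \ref{lemreg} completes the proof of Theorem \ref{thm1.2}.

Take $u\in \mathcal{M}$. Changing its sign if necessary, we may assume $u>0$. By (\ref{eqEL}) and (\ref{eqcovP}), the metric $u^{\frac{4}{n-4}}g$ has constant $Q$ curvature $\frac{2}{n-4}Y_{4}(g)>0$. A constant multiple of it has $\widetilde{Q}=1$, which proves Theorem \ref{thm1.1}.
\end{proof}

\section{Some further remarks}\label{sec4}

The positivity of $Y_{4}(g)$ was not available in \cite{HY2}. For that reason Hang and Yang worked with the dual quantity
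\begin{equation*}
\Theta _{4}(g)=\sup \Big\{\int_{M}f\,P^{-1}f\,d\mu :\Vert f\Vert _{\frac{2n}{n+4}}=1\Big\}.
\end{equation*}
Once $E$ is known to be coercive the two problems are equivalent, as they observed in \cite[Section 4]{HY2}. We include the short argument.

\begin{proposition}\label{propdual}
Under the assumptions of Theorem \ref{thm1.1}, $\Theta _{4}(g)=1/Y_{4}(g)$, and the maximizers are exactly the functions $|u|^{N-2}u$ with $u\in \mathcal{M}$.
\end{proposition}

\begin{proof}
Let $\Vert f\Vert _{\frac{2n}{n+4}}=1$ and $v=P^{-1}f$. Then
\begin{equation*}
E(v)=\int_{M}fv\,d\mu \leq \Vert v\Vert _{N}\leq \big(E(v)/Y_{4}(g)\big)^{\frac{1}{2}},
\end{equation*}
so $\int_{M}fv\,d\mu \leq 1/Y_{4}(g)$. If equality holds, then $u=Y_{4}(g)v$ belongs to $\mathcal{M}$, and $f=|u|^{N-2}u$ by (\ref{eqEL}). Conversely, (\ref{eqEL}) shows that $f=|u|^{N-2}u$ gives equality for each $u$ in the nonempty set $\mathcal{M}$.
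\end{proof}

Together with Theorem \ref{thm1.2}, this recovers \cite[Theorem 1.3]{HY2} as well. The supremum $\Theta _{4}(g)$ is attained, and its maximizers are smooth and of one sign. Unless $(M,g)$ is conformally the round sphere, $\Theta _{4}(g)>\Theta _{4}(S^{n})$ and the maximizers form a compact subset of $C^{\infty }(M)$.

\end{document}
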